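\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\et}{\quad\mbox{and}\quad}

\begin{document}

\title[Wirsing's problem in degree four]
{On approximation to a real number by algebraic numbers of degree at
most four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the exponent $w_4^*(\xi)$ of approximation to a
transcendental real number $\xi$ by algebraic numbers of degree at most
$4$ is at least $3.59$. The best previous lower bound, obtained by
Tsishchanka in 2007, is approximately $3.45$. Wirsing's conjecture
predicts the bound $4$.
\end{abstract}

\maketitle

\section{Introduction}

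In \cite{Wi}, E.~Wirsing studied the approximation of a transcendental
real number $\xi$ by algebraic numbers of bounded degree. For $n\ge1$,
let $w_n^*(\xi)$ be the supremum of the real numbers $w^*$ for which
\[
 |\xi-\alpha|\le H(\alpha)^{-w^*-1}
\]
has infinitely many solutions in algebraic numbers $\alpha$ of degree at
most $n$, where $H(\alpha)$ is the naive height. Wirsing proved that
$w_n^*(\xi)\ge(n+1)/2$ and asked whether one always has
$w_n^*(\xi)\ge n$. This is Dirichlet's theorem when $n=1$, and
H.~Davenport and W.~M.~Schmidt proved it for $n=2$ in \cite{DSa}. No
other case is known. For large $n$, the lower bound was raised to
$n/\sqrt3$ by D.~Badziahin and J.~Schleischitz \cite{BS}, and then to
$n/(2-\log2)$ by A.~Po\"els \cite{Po}. In small degree, neither of these
works surpasses the estimates of K.~I.~Tsishchanka \cite{Ts}, whose lower
bound for $w_4^*(\xi)$ is approximately $3.45$. Our result is the
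following.

\begin{mainthm}
For every transcendental real number $\xi$, we have
$w_4^*(\xi)\ge3.59$.
\end{mainthm}

This falls short of Wirsing's conjecture in degree four, which remains
open. It removes about a quarter of the gap between Tsishchanka's bound
and the conjectured one.

The proof starts from Wirsing's construction of two coprime polynomials
$P_0,P_1$ which are small at $\xi$. Following Po\"els
\cite[\S\S3--4]{Po}, we complete them to a family $P_0,\dots,P_4$ which
nearly realizes the successive minima of a convex body. There are then
two new estimates. In \S\ref{sec:three}, we bound the third minimum from
below by means of the determinant of the six polynomials $P_j$ and $TP_j$
with $j\le2$. This is a generalized resultant in the sense of
\cite[\S5]{Po}, but it is smaller than the one used there for three
polynomials, and it may vanish. When it does, the resulting relation
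provides two auxiliary polynomials, of degrees at most $1$ and $3$, which
lead to a bound of similar strength. Such an alternative between a
non-zero determinant and an auxiliary polynomial of lower degree is
familiar in simultaneous approximation (see \cite{DSb} and
\cite[\S5]{Ro}). In \S\ref{sec:four}, we bound the fourth minimum from
below. The point is that, if it is small, then the linear forms
$P\mapsto P(\xi)$ and $P\mapsto P'(\xi)$ are almost proportional on the
hyperplane spanned by $P_0,\dots,P_3$. The comparison of these two forms
on a rational subspace goes back to \cite{DSa}. In \S\ref{sec:proof}, we
show that the lower bounds so obtained contradict Minkowski's second
theorem.

\section{Preliminary estimates}
\label{sec:prelim}

We argue by contradiction, and fix a transcendental real number $\xi$
with $w_4^*(\xi)<3.59$. The constants implied by $\ll$, $\gg$ and
$\asymp$ depend on $\xi$ alone.

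Let $E_m$ be the space of polynomials of $\bR[T]$ of degree at most $m$,
and put $\Lambda=E_4\cap\bZ[T]$. We set $Y=T-\xi$ and take as coordinates
of a polynomial $P$ its coefficients in the basis $1,Y,Y^2,\dots$, indexed
from $0$. The first two are thus $P(\xi)$ and $P'(\xi)$. We write $\|P\|$
for the largest absolute value of these coordinates. The determinant of
$m+1$ elements of $E_m$ is the same in this basis as in the basis
$1,T,\dots,T^m$, and so it is an integer when they have integer
coefficients.

Let $P$ be a non-zero element of $\Lambda$. Each root $\alpha$ of $P$ has
$H(\alpha)\ll\|P\|$, and so $|\xi-\alpha|\gg\|P\|^{-4.59}$. As
$P'(\xi)/P(\xi)$ is the sum of the numbers $(\xi-\alpha)^{-1}$, we obtain
\begin{equation}
\label{eq:hyp0}
 |P'(\xi)|\ll|P(\xi)|\,\|P\|^{4.59}.
\end{equation}
We need the full strength of this inequality only once. To keep the
computations simple, we use elsewhere its consequence
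\begin{equation}
\label{eq:hyp}
 |P'(\xi)|\ll|P(\xi)|\,\|P\|^{\mu},
 \quad\text{where}\quad \mu=\omega+1 \et \omega=3.6.
\end{equation}

Let $w=w_4(\xi)$ be the supremum of the real numbers $v$ such that
$0<|P(\xi)|\le\|P\|^{-v}$ for infinitely many $P\in\Lambda$. We use the
following classical facts (see \cite{Wi} or \cite[Chap.~3 and
App.~A]{Bu}).
\begin{itemize}
\item[(a)] We have $4\le w\le w_4^*(\xi)+3$. In particular $w$ is finite.
\item[(b)] There is a sequence of irreducible polynomials $Q$ of $\bZ[T]$,
of degree at most $4$, with $\|Q\|\to\infty$ and
$|Q(\xi)|=\|Q\|^{-w+o(1)}$.
\item[(c)] There is a constant $c$ with $0<c<1$ such that, for each of
these $Q$, every non-zero element of $\Lambda$ divisible by $Q$ has norm
greater than $c\|Q\|$.
\end{itemize}

\begin{notation}
We fix a sequence as in (b), whose terms all have the same degree
$d\in\{1,2,3,4\}$, and we put $H=\|Q\|$. All polynomials constructed below
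depend on $Q$. We write $A\preceq B$ if $A\le BH^{o(1)}$ along the
sequence, and $A\approx B$ if both $A\preceq B$ and $B\preceq A$. Whenever
a quantity $A$ lies between two fixed powers of $H$, we pass to a
subsequence so that $A\approx H^x$ for a fixed real number $x$.
\end{notation}

With this notation, the definition of $w$ gives
\begin{equation}
\label{eq:w}
 \|P\|^{-w}\preceq|P(\xi)|
\end{equation}
for non-zero $P\in\Lambda$ of norm bounded by a fixed power of $H$. We end
this section with an estimate that will be applied to three different
determinants.

\begin{lemma}
\label{lem:det}
Let $2\le m\le7$, and let $\Delta$ be the determinant of $m+1$ elements of
$E_m$. Suppose that two of them are $A$ and $B$, and that the others have
the form $Y^jC$ with $j\ge1$ and $C$ in some finite set $\mathcal C$.
Suppose also that $A$, $B$ and the elements of $\mathcal C$ have norm
$\preceq1$. Then
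\[
\begin{aligned}
 |\Delta|\preceq{}&\big(|A(\xi)|+|B(\xi)|\big)\max_{C\in\mathcal C}|C(\xi)|\\
 &+\big(|A(\xi)B'(\xi)|+|A'(\xi)B(\xi)|\big)\max_{C\in\mathcal C}|C'(\xi)|.
\end{aligned}
\]
\end{lemma}

\begin{proof}
In a non-zero term of the expansion of $\Delta$, the coordinate of index
$0$ comes from $A$ or from $B$. If the coordinate of index $1$ comes from
some $Y^jC$, it is equal to $C(\xi)$. Otherwise, the first two coordinates
contribute $A(\xi)B'(\xi)$ or $A'(\xi)B(\xi)$. The coordinate of index $2$
then comes from some $Y^jC$, and is equal to $C'(\xi)$ or to $C(\xi)$.
\end{proof}

\section{A family of five polynomials}
\label{sec:five}

The next lemma is a variant of \cite[Lemma 3.3]{Po}.

\begin{lemma}
\label{lem:five}
There exist real numbers $u$ and $1=x_0=x_1\le x_2\le x_3\le x_4$ with
\begin{equation}
\label{eq:sum}
 4\le u\le w \et x_0+x_1+x_2+x_3+x_4=u+1,
\end{equation}
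and linearly independent polynomials $P_0,\dots,P_4\in\Lambda$, such that
$P_1=Q$ does not divide $P_0$, that $|P_0(\xi)|\approx H^{-u}$, and that
\begin{equation}
\label{eq:Pj}
 \|P_j\|\preceq H^{x_j},\quad
 |P_j(\xi)|\preceq H^{-u},\quad
 |P_j'(\xi)|\preceq H^{\mu x_j-u}
 \quad(0\le j\le4).
\end{equation}
\end{lemma}

\begin{proof}
Among the non-zero elements of $\Lambda$ of norm at most $cH$, choose
$P_0$ with $|P_0(\xi)|$ minimal. By (c), it is not divisible by $Q$. The
box principle and \eqref{eq:w} give $|P_0(\xi)|\approx H^{-u}$ with
$4\le u\le w$. Consider on $E_4$ the norm
\[
 N(Z)=\max\Big\{\|Z\|,\ cH\frac{|Z(\xi)|}{|P_0(\xi)|}\Big\}
 \approx\max\big\{\|Z\|,\ H^{u+1}|Z(\xi)|\big\}.
\]
By the choice of $P_0$, we have $N(Z)\ge N(P_0)=cH$ for each non-zero
$Z\in\Lambda$. Since $u\le w$, we also have $N(Q)\approx H$. The
successive minima of $\Lambda$ for $N$ are therefore
$\approx H^{x_0},\dots,H^{x_4}$ with $x_0=x_1=1$, and Minkowski's second
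theorem gives the equality in \eqref{eq:sum}.

Put $P_1=Q$, and complete $P_0,P_1$ to a linearly independent family of
$\Lambda$ with $N(P_j)\preceq H^{x_j}$. For $j\ge2$, subtracting from
$P_j$ an integral multiple $mP_0$ with
$|m|\le|P_j(\xi)/P_0(\xi)|\le N(P_j)/(cH)$, we may arrange that
$|P_j(\xi)|\le|P_0(\xi)|$. This multiplies $N(P_j)$ by at most $2$. The
first two estimates of \eqref{eq:Pj} follow, and \eqref{eq:hyp} yields the
third.
\end{proof}

We keep the norm $N$ for the rest of the paper. Each normalized polynomial
$H^{-x_j}P_j$ has norm $\preceq1$, its value at $\xi$ is
$\preceq H^{-u-1}$, and its derivative at $\xi$ is
$\preceq H^{\omega x_j-u}$. For $j=1$, we may replace $u$ by $w$ in these
bounds. Thus $A=P_0/H$ and $B=P_1/H$ satisfy
\begin{equation}
\label{eq:AB}
 |A(\xi)B'(\xi)|+|A'(\xi)B(\xi)|\preceq H^{\omega-u-w-1}.
\end{equation}
By \eqref{eq:sum}, the non-zero integer $D=\det(P_0,\dots,P_4)$ satisfies
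$|D|\preceq1$. In the same way, Cramer's rule shows that, for any
$Z=\zeta_0P_0+\dots+\zeta_4P_4$ in $E_4$, we have
\begin{equation}
\label{eq:cramer}
 |\zeta_j|\preceq N(Z)H^{-x_j}\quad(0\le j\le4).
\end{equation}
If $Z\in\Lambda$, the numbers $D\zeta_j$ are integers.

The two estimates below are local forms of known inequalities between
exponents (see \cite{BL} for the first and \cite{BS} for the second).

\begin{lemma}
\label{lem:known}
We have $x_4\ge u/3.59$ and $2u+w\le d+10.2$. In particular,
\begin{equation}
\label{eq:range}
 x_4>1,\quad u\le71/15 \et w\le14.2-2u\le6.2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:hyp0}, the derivative of each $H^{-x_j}P_j$ at $\xi$ is
$\preceq H^{3.59x_4-u}$. This gives $1\le|D|\preceq H^{3.59x_4-u}$, which
proves the first assertion.

The polynomials $T^iP_0$ with $0\le i<d$ and $T^iP_1$ with $0\le i<4$ are
linearly independent, because $P_1$ is irreducible of degree $d$ and does
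not divide $P_0$. Their determinant is thus a non-zero integer. It does
not change if the factors $T^i$ are replaced by $Y^i$. So,
Lemma~\ref{lem:det} and \eqref{eq:AB} give
\[
 1\preceq H^{d+4}\big(H^{-2u-2}+H^{\omega-u-w-1}H^{\omega-u}\big).
\]
Since $d+4<2u+2$, we conclude that $2u+w\le d+3+2\omega$. Finally,
\eqref{eq:range} follows from $d\le4\le u\le w$.
\end{proof}

\section{A subspace of dimension three}
\label{sec:three}

Let $F$ be the subspace of $E_4$ spanned by $P_0$, $P_1$ and $P_2$, and
put
\[
 \delta=x_2-1\ge0 \et b=u-\omega x_2.
\]
By \eqref{eq:Pj} and \eqref{eq:cramer}, each $Z\in F$ satisfies
\begin{equation}
\label{eq:F}
 |Z(\xi)|\preceq N(Z)H^{-u-1} \et |Z'(\xi)|\preceq N(Z)H^{-b}.
\end{equation}
We bound $\delta$ from below in two ways, according to whether or not
$F\cap TF$ is zero.

\begin{proposition}
\label{prop:free}
Suppose that $F\cap TF=0$. Then we have $2u\le8.6+5.6\,\delta$.
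\end{proposition}

\begin{proof}
The polynomials $P_j$ and $TP_j$ with $j\le2$ form a basis of $E_5$.
Their determinant is a non-zero integer, equal to that of the $P_j$ and
$YP_j$. After division of $P_j$ and $YP_j$ by $H^{x_j}$, the coordinates
of index $0$ are $\preceq H^{-u-1}$ and those of index $1$ are
$\preceq H^{-b}$. Hence we have $0\le2(2+x_2)-(u+1)-b$, which is the
required inequality.
\end{proof}

For the other case, we introduce the linear form $\ell$ on $E_2$ given by
\[
 \ell(C)=\det(P_0,TP_0,T^2P_0,P_1,TP_1,T^2P_1,CP_2).
\]

\begin{lemma}
\label{lem:span}
Suppose that $d=4$. Then $\ell\neq0$, and so $F+TF+T^2F=E_6$.
\end{lemma}

\begin{proof}
As noted in the proof of Lemma~\ref{lem:known}, the eight polynomials
$T^iP_0$ and $T^iP_1$ with $i\le3$ are linearly independent. If $\ell=0$,
we can thus write $T^jP_2=A_jP_0+B_jP_1$ with $A_j,B_j\in E_2$ for
$j=0,1,2$. The same independence gives $A_{j+1}=TA_j$ and $B_{j+1}=TB_j$
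for $j=0,1$. Then $A_0$ and $B_0$ are constants, which is impossible since
$P_0,P_1,P_2$ are linearly independent.
\end{proof}

For the rest of this section, we assume that $d=4$ and $F\cap TF\neq0$.
As $F$ is defined over $\bQ$, there is a primitive polynomial
$S\in\bZ[T]$ of degree at most $3$ such that $S$ and $TS$ belong to $F$.
It is obtained by solving a linear system whose coefficients are those of
$P_0,P_1,P_2$, so we may choose it with norm at most a fixed power of $H$.
We define $h\ge0$, $\tau\ge0$ and $\sigma$ by
\[
 \|S\|\approx H^h,\quad N(S)\approx H^{h+\tau} \et \sigma=h+\tau-x_2.
\]
The next two lemmas bound $\sigma$ in opposite directions.

\begin{lemma}
\label{lem:linear}
We have $\sigma\ge0$ and $2u+w\le13.2+4.6\,\delta+2.6\,\sigma$.
\end{lemma}

\begin{proof}
Write $S=\sum_{j\le2}\zeta_jP_j$ and $TS=\sum_{j\le2}\zeta_j'P_j$, and put
$R_j=\zeta_jT-\zeta_j'$. Then
\[
 R_0P_0+R_1P_1+R_2P_2=0
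\]
is a non-trivial relation. Since $P_0,TP_0,P_1,TP_1$ are linearly
independent, we have $R_2\neq0$. Let $R=qT-p$ be a primitive polynomial of
$\bZ[T]$ proportional to $R_2$. We have $DR_2\in\bZ[T]$, $|D|\preceq1$ and
$N(TS)\ll N(S)$. So \eqref{eq:cramer} gives $1\ll\|R\|\preceq H^\sigma$,
and thus $\sigma\ge0$.

The above relation shows that $\ell(R)=\ell(TR)=0$. Consequently, the
non-zero integral point $(\ell(1),\ell(T),\ell(T^2))$ is equal to
$m(q^2,pq,p^2)$ for some non-zero integer $m$, and we find
\[
 \ell(Y)=-mqR(\xi) \et \ell(Y^2)=mR(\xi)^2.
\]
As $\|R\|=\max\{|R(\xi)|,|q|\}$, the inequality \eqref{eq:hyp} implies
that $|R(\xi)|\gg\|R\|^{-\omega}$. Therefore
\[
 \max\{|\ell(Y)|,|\ell(Y^2)|\}\ge\|R\|\,|R(\xi)|
 \gg\|R\|^{1-\omega}\succeq H^{(1-\omega)\sigma}.
\]
On the other hand, we may replace $T$ by $Y$ in the first six entries of
the determinant defining $\ell$. Applying Lemma~\ref{lem:det} with
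$A=P_0/H$, $B=P_1/H$ and $\mathcal C=\{H^{-x_j}P_j\,;\,j\le2\}$, and using
\eqref{eq:AB}, we get
\[
 \max\{|\ell(Y)|,|\ell(Y^2)|\}
 \preceq H^{6+x_2}\big(H^{-2u-2}+H^{\omega-u-w-1-b}\big).
\]
The second term is the larger one, because $w\le6.2<1+\omega+\omega x_2$.
Thus we have $(1-\omega)\sigma\le5+\omega+\mu x_2-2u-w$, as claimed.
\end{proof}

\begin{lemma}
\label{lem:cubic}
We have $3u+\sigma\le13.2+(8.2+1/4.6)\,\delta$.
\end{lemma}

\begin{proof}
Replace the maximum in the definition of $N$ by the corresponding weighted
Euclidean norm, and measure covolumes with respect to it. The lattice
$F\cap\Lambda$ has covolume $\preceq H^{2+x_2}$. By Gauss's lemma, $S$ and
$TS$ generate a primitive sublattice of it. The covolume of this
sublattice is the weighted norm of $S\wedge YS$. It is $\gg\|S\|^2$, by
homogeneity and compactness. It is also $\succeq H^{u+1}|S(\xi)|\,\|S\|$,
because $YS$ vanishes at $\xi$. Hence it is
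$\succeq N(S)\|S\|\approx H^{2h+\tau}$.

Complete $S,TS$ to a basis $S,TS,Z_0$ of $F\cap\Lambda$, and let $Z\in F$
be the component of $Z_0$ orthogonal to $S$ and $TS$. Then
\[
 N(Z)\preceq H^z\quad\text{where}\quad z=2+x_2-2h-\tau.
\]
By Lemma~\ref{lem:span}, the polynomials $S,TS,T^2S,T^3S,Z_0,TZ_0,T^2Z_0$
span $E_6$. So their determinant is a non-zero integer. It is equal to
\[
 \Delta=\det(S,YS,Y^2S,Y^3S,Z,YZ,Y^2Z).
\]

Put $A=H^{-h}S$ and $B=H^{-z}Z$. By \eqref{eq:F}, we have
\[
 |A(\xi)|\preceq H^{\tau-u-1},\quad |A'(\xi)|\preceq H^{\tau-b},\quad
 |B(\xi)|\preceq H^{-u-1},\quad |B'(\xi)|\preceq H^{-b}.
\]
Applying \eqref{eq:hyp} to $S$, we also find
\[
 |A'(\xi)|\preceq H^{\tau-u-1+\mu h}=H^{\delta+\mu\sigma-\omega\tau-b}.
\]
The geometric mean of the two bounds for $|A'(\xi)|$, with respective
weights $\omega/\mu$ and $1/\mu$, is $H^{\sigma+\delta/\mu-b}$. As
$\sigma\ge0$, this is a bound for $|B'(\xi)|$ as well. Thus
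Lemma~\ref{lem:det}, with $\mathcal C=\{A,B\}$, gives
\[
 1\le|\Delta|\preceq H^{4h+3z}
 \big(H^{2\tau-2u-2}+H^{\tau-u-1-b}H^{\sigma+\delta/\mu-b}\big).
\]
Here $4h+3z=6+3x_2-2h-3\tau$. Since \eqref{eq:sum} implies $3x_2\le u-1$,
the first term has total exponent $4+3x_2-2h-\tau-2u\le3-u<0$. The total
exponent of the second term must therefore be non-negative. As
$h+\tau=x_2+\sigma$, this means that
\[
 0\le5+(1+2\omega)x_2-3u-\sigma+\delta/\mu,
\]
and the conclusion follows.
\end{proof}

Eliminating $\sigma$ between these two lemmas, and noting that
$4.6+2.6\,(8.2+1/4.6)<26.49$, we obtain the counterpart of
Proposition~\ref{prop:free}.

\begin{proposition}
\label{prop:tied}
Suppose that $d=4$ and $F\cap TF\neq0$. Then we have
\[
 9.8\,u+w\le47.52+26.49\,\delta.
\]
\end{proposition}

\section{A subspace of dimension four}
\label{sec:four}

Lemma~\ref{lem:known} implies that $x_4\ge u/\omega$. In this section, we
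show that $x_3$ cannot be much smaller than $u/\omega$. We put
\[
 t=u-\omega x_3 \et M=\bZ P_0+\bZ P_1+\bZ P_2+\bZ P_3.
\]

\begin{lemma}
\label{lem:hyperplane}
Suppose that $t>0$. Then there exist $\theta>0$ and $k\in\{1,2,3,4\}$ such
that
\begin{equation}
\label{eq:theta}
 \theta\le x_3-\frac tk
 \et
 (\mu-k)\theta\ge x_4+(4-k)\frac{\mu\theta+t}{w+1}.
\end{equation}
\end{lemma}

\begin{proof}
For $0\le j\le4$, let $\Omega_j$ be the determinant of $P_0,\dots,P_3$
with the coordinate of index $j$ omitted. By \eqref{eq:sum} and
\eqref{eq:Pj}, we have
\[
 |\Omega_0|\preceq H^{u+1-x_4},\quad |\Omega_1|\preceq H^{-x_4}
 \et |\Omega_j|\preceq H^{-x_4-t}\quad(j\ge2).
\]
Expanding $D$ along $P_4$, we get
$1\preceq H^{1-x_4}+|\Omega_1|H^{x_4}+H^{-t}$. Since $x_4>1$ and $t>0$,
this shows that $|\Omega_1|\approx H^{-x_4}$. Moreover
$P_0\wedge\dots\wedge P_3$ is a non-zero point of the lattice
$\bigwedge^4\Lambda$, so that $\max_j|\Omega_j|\gg1$. For large $H$, this
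maximum can only be $|\Omega_0|$. We may thus write
\[
 \kappa=\Omega_0/\Omega_1,\quad |\kappa|\approx H^{\mu\theta}
 \et \max_j|\Omega_j|\approx H^{\mu\theta-x_4},
\]
with $\mu\theta\ge x_4>0$. For each $Z\in M$, the relation
$\det(P_0,\dots,P_3,Z)=0$ yields
\begin{equation}
\label{eq:prop}
 |\kappa Z(\xi)-Z'(\xi)|\preceq H^{-t}\|Z\|.
\end{equation}
Put $s=\mu\theta+t$. Since $|P_0(\xi)|\approx H^{-u}$ and
$|P_0'(\xi)|\preceq H^{\mu-u}\le H^{1-t}$, the choice of $Z=P_0$ in
\eqref{eq:prop} gives $s\le u+1$.

Let $Z_1,\dots,Z_4$ realize the successive minima of $M$ for the norm
$\|\cdot\|$, and write $\|Z_i\|\approx H^{m_i}$ with
$m_1\le\dots\le m_4$. Minkowski's second theorem gives
$m_1+\dots+m_4=\mu\theta-x_4$. Let $k$ be the number of indices $i$ with
$m_i\ge\theta$, and put $\Sigma=m_1+\dots+m_{4-k}$, an empty sum being
zero. Then
\begin{equation}
\label{eq:Sigma}
 \Sigma\le(\mu-k)\theta-x_4.
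\end{equation}
For $i\le4-k$, we have $m_i<\theta$, and \eqref{eq:hyp} shows that
$|Z_i'(\xi)|\le|\kappa Z_i(\xi)|/2$ when $H$ is large. By \eqref{eq:prop},
it follows that
\begin{equation}
\label{eq:Zi}
 |Z_i(\xi)|\preceq H^{m_i-s}\quad(1\le i\le4-k).
\end{equation}
Comparing this with \eqref{eq:w}, we find $m_i\ge s/(w+1)$ for these
indices. Together with \eqref{eq:Sigma}, this proves the second inequality
of \eqref{eq:theta}.

For the first, complete $Z_1,\dots,Z_{4-k}$ to a linearly independent
family of four elements of $M$ by adjoining $k$ of the polynomials
$P_0,\dots,P_3$. The determinant of this family, with the coordinate of
index $1$ omitted, is a non-zero integral multiple of $\Omega_1$. Each
adjoined polynomial has norm $\preceq H^{x_3}$, and its value at $\xi$ is
$\preceq H^{-u}\le H^{x_3-s}$. Using \eqref{eq:Zi}, we deduce that
$-x_4\le\Sigma+kx_3-s$. By \eqref{eq:Sigma}, this implies
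$t\le k(x_3-\theta)$. Thus $k\ge1$, and the first inequality follows.
\end{proof}

\begin{proposition}
\label{prop:x3}
We have
\[
 x_3\ge\frac{u}{3.6}-\frac{u}{72}\max\{0,\,w-4.2\}.
\]
\end{proposition}

\begin{proof}
Put $e=t/u$, so that $x_3=(1-e)u/\omega$. We may assume that $e>0$, and we
have to show that $e\le(5w-21)/100$. Let $\theta$ and $k$ be as in
Lemma~\ref{lem:hyperplane}, and set $c_k=\mu-k-(4-k)\mu/(w+1)$. The second
inequality of \eqref{eq:theta} reads
\[
 c_k\theta\ge x_4+\frac{(4-k)t}{w+1}.
\]
As $0<\theta<x_3\le x_4$, it requires $c_k>1$. Since $w\le6.2$, we have
$c_3<1$ and $c_4<1$, and so $k\le2$. Substituting $\theta\le x_3-t/k$ and
$x_4\ge u/\omega$, we obtain
\[
 c_k\Big(1-e-\frac{\omega e}{k}\Big)\ge1+\frac{(4-k)\omega e}{w+1}.
\]
This gives
\[
 e\le\frac{65w-280}{414w-903}\quad\text{if $k=1$},
 \qquad
 e\le\frac{20w-95}{91w-141}\quad\text{if $k=2$},
\]
where the denominators are positive. Both fractions are less than
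$(5w-21)/100$. Indeed, after clearing denominators, this amounts to the
positivity of
\[
 2070w^2-19709w+46963 \et 455w^2-4616w+12461,
\]
and these polynomials have negative discriminants.
\end{proof}

\section{Proof of the theorem}
\label{sec:proof}

Put $r=\max\{0,w-4.2\}$. By \eqref{eq:sum}, we have $\delta=u-2-x_3-x_4$.
So, Lemma~\ref{lem:known} and Proposition~\ref{prop:x3} give
\begin{equation}
\label{eq:delta}
 0\le\delta\le\Big(1-\frac1{3.59}-\frac1{3.6}\Big)u-2+\frac{ur}{72}
 \le\frac{32u-144+ur}{72}.
\end{equation}
There are three cases to exclude.

\medskip
(a) Suppose that $d\le3$. Then Lemma~\ref{lem:known} gives $2u+w\le13.2$,
so that $u\le4.4$ and $r\le9-2u$. By \eqref{eq:delta}, we get
\[
 0\le41u-2u^2-144.
\]
This is impossible, since the right hand side increases on $[4,4.4]$ and
takes the value $-2.32$ at $u=4.4$.

\medskip
(b) Suppose that $d=4$ and $F\cap TF=0$. By \eqref{eq:range}, we have
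$r\le10-2u$. Proposition~\ref{prop:free} and \eqref{eq:delta} then yield
\[
 \frac{10u-43}{28}\le\delta\le\frac{21u-u^2-72}{36}.
\]
Thus $7u^2-57u+117\le0$. This is impossible, since that polynomial has
discriminant $-27$.

\medskip
(c) Suppose finally that $d=4$ and $F\cap TF\neq0$. We insert the sharper
of the two upper bounds \eqref{eq:delta} into Proposition~\ref{prop:tied}.
As
\[
 26.49\,\Big(1-\frac1{3.59}-\frac1{3.6}\Big)<11.753
 \et \frac{26.49}{72}<0.368,
\]
we obtain
\begin{equation}
\label{eq:last}
 w+5.46\le1.953\,u+0.368\,ur.
\end{equation}
If $w\le4.2$, then $r=0$, and the inequality $u\le w$ leads to
$5.46\le0.953\,w$, which is false. So we have $r=w-4.2$. Since
$0.368\,u>1$, the inequality \eqref{eq:last} remains true when $w$ is
increased to $14.2-2u$. It then becomes
\[
 0.736\,u^2-7.633\,u+19.66\le0.
\]
The left hand side decreases on $[4,71/15]$ and exceeds $0.02$ at
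$u=71/15$. This contradicts \eqref{eq:range}.

\medskip
Hence no transcendental real number $\xi$ satisfies $w_4^*(\xi)<3.59$, and
the theorem is proved.

\end{document}
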